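\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\evensidemargin\oddsidemargin
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{defi}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\Ga}{\Gamma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\st}{\le_{st}}
\newcommand{\ost}{\prec_{st}}
\newcommand{\cx}{\prec_{cx}}
\newcommand{\elaw}{\stackrel{d}{=}}

\begin{document}

\title{Ordering positive stable laws by factorization}
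\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bZ_\al$ be positive stable with index $\al$, and let $\bY_\al$ be the
power $\bZ_\al^{-\al/(1-\al)}$, suitably normalized. We show that for
$\bt<\al$ the law of $\bY_\al$ is obtained by multiplying $\bY_\bt$ by an
independent factor with values in $(0,1]$. This single identity yields both the
stochastic and the convex ordering in Simon's comparison theorem for Fr\'echet
and positive stable laws, endpoints included. His two companion theorems on
$\bZ_\al^{-\al}$ are deduced in a few lines from subordination and from the
monotonicity of $\ell^p$ norms, on the full range of indices which he
conjectured.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

For $0<\al<1$, denote by $\bZ_\al$ the positive stable random variable with
\[
\EE[e^{-\lambda \bZ_\al}]\;=\;e^{-\lambda^\al},\qquad \lambda\ge 0,
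\]
and let $\bL$ be exponential with mean one. The negative powers of $\bL$ are the
Fr\'echet variables. In \cite{TS}, Simon obtained sharp comparisons between these
two families, and the purpose of this note is to give short proofs of his three
main theorems.

For positive random variables $X$ and $Y$, the notation $X\st Y$, resp.\
$X\cx Y$, means that $\EE[\varphi(X)]\le\EE[\varphi(Y)]$ for every
non-decreasing, resp.\ convex, function $\varphi$ for which both sides are
defined. Following \cite{TS}, we record the sharpness of a constant in this way.

\begin{defi}
The relation $X\st Y$ is called optimal, and is then written $X\ost Y$, when
$cX\st Y$ fails for every $c>1$.
\end{defi}

Let $\bS$ be the log-stable random variable determined by
\begin{equation}\label{defS}
\EE[\bS^{s}]\;=\;(s/e)^{s},\qquad s\in \ii\mathbb{R}.
\end{equation}
The principal result consists of two chains joining $\bS$ to $\bL$.

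\begin{thmA}
If $0<\bt<\al<1$, then
\begin{equation}\label{Ast}
\bS\;\ost\;(1-\al)\al^{\frac{\al}{1-\al}}\bZ_\al^{\frac{-\al}{1-\al}}
\;\ost\;(1-\bt)\bt^{\frac{\bt}{1-\bt}}\bZ_\bt^{\frac{-\bt}{1-\bt}}\;\ost\;\bL
\end{equation}
and
\begin{equation}\label{Acx}
\bL\;\cx\;(1-\bt)\bZ_\bt^{\frac{-\bt}{1-\bt}}
\;\cx\;(1-\al)\bZ_\al^{\frac{-\al}{1-\al}}\;\cx\;e\bS.
\end{equation}
\end{thmA}

The other two results concern the Mittag-Leffler variable
$\bM_\al=\bZ_\al^{-\al}$.

\begin{thmB}
If $0<\bt<\al<1$, then
\begin{equation}\label{Bcx}
\Ga(1+\al)\bM_\al\;\cx\;\Ga(1+\bt)\bM_\bt.
\end{equation}
\end{thmB}

\begin{thmC}
If $0<\al<1$, then
\begin{equation}\label{C}
\bM_\al\;\ost\;\Ga(1-\al)\bL\qquad\mbox{and}\qquad\Ga(1+\al)\bM_\al\;\cx\;\bL.
\end{equation}
\end{thmC}

Taking negative powers in \eqref{Ast} and \eqref{C} gives optimal stochastic
lower bounds for $\bZ_\al$ by multiples of the Fr\'echet variables
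$\bL^{1-1/\al}$ and $\bL^{-1/\al}$. Theorems A and C are exactly those of
\cite{TS}, whereas Theorem B is stated there for $\bt\ge1/2$. Its validity for
all $\bt<\al$ is conjectured at the end of Section 5 of \cite{TS}, together with
a stochastic counterpart which is Theorem \ref{full} below.

The proof of Theorems A and B in \cite{TS} starts from Kanter's trigonometric
representation of $\bZ_\al$ \cite{K}, which comes from a contour integration. It
establishes the log-convexity of two quotients of powers of sines, estimates
their boundary values, and applies a sign-change criterion; the endpoints $\bL$
and $\bS$ are reached by limits in law. Theorem C requires in addition
Beta--Gamma factorizations for rational indices, a study of the shape of several
densities, and separate arguments on each side of $\al=1/2$. These techniques
reappear in later work, see e.g.\ \cite{BSV,HSW}, and we are not aware of another
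proof of the three theorems.

None of these tools is needed here. We derive all six inequalities of Theorem A
from one factorization, whose existence amounts to the fact that $\sinh(v)/v$
increases. The closest earlier result is due to Shanbhag, Pestana and Sreehari
\cite{SPS}, who found this factorization when one of the two variables is $\bL$;
see also Section 3.2 in \cite{JS}. What we add is that the L\'evy measure in their
result is monotone in the index, so that any two members of the family can be
compared. Theorems B and C are read off from two classical identities, Bochner's
subordination and the LePage series.

Section 2 contains the factorizations. Theorems A and B are deduced in Section 3,
and Theorem C in Section 4. Section 5 records a consequence for the
Mittag-Leffler function.

\smallskip
\noindent
{\bf Convention and notations.} The sign $\times$ indicates a product of
independent factors. Complex powers take their principal value, with $0^0=1$, and
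we set $\bM_0=\bL$. The law of a positive random variable $X$ is determined by the
values of $\EE[X^s]$ for $s\in\ii\mathbb{R}$, since these form the characteristic
function of $\log X$. Apart from Jensen's inequality and Stirling's formula, we
quote two textbook facts. The first is Binet's formula
\begin{equation}\label{Binet}
\frac{\Ga'(1+z)}{\Ga(1+z)}\;=\;\log z+\int_0^\infty e^{-zx}
\Big(\frac1x-\frac1{e^x-1}\Big)\,dx,\qquad z>0,
\end{equation}
which is (5.9.13) in \cite{NIST} with $1/z$ added to both sides. The second is
Campbell's theorem, see Section 3.2 in \cite{Ki}: if $\nu$ is a measure on
$(0,\infty)$ integrating $\min(1,x)$, then the sum $\bT\ge0$ of the points of a
Poisson process with intensity $\nu$ is a.s.\ finite, and
\begin{equation}\label{Camp}
\EE[e^{-s\bT}]\;=\;\exp\Big(-\int_0^\infty(1-e^{-sx})\,\nu(dx)\Big),
\qquad \re s\ge0.
\end{equation}

\section{Factorizing stable powers}

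We first recall how the moments of $\bM_\al$ are computed. For $x\ge 0$,
\[
\PP[\bL^\al\times\bM_\al>x]\;=\;\EE[e^{-x^{1/\al}\bZ_\al}]\;=\;e^{-x},
\]
which is the identity $\bL^\al\times\bM_\al\elaw\bL$ of \cite{SS}. Since
$\EE[\bL^s]=\Ga(1+s)$, it follows that
\begin{equation}\label{mom}
\EE[\bM_\al^s]\;=\;\frac{\Ga(1+s)}{\Ga(1+\al s)},\qquad \re s>-1,
\end{equation}
and this also holds for $\al=0$. Comparing moments, we recover Bochner's
subordination identity in the form
\begin{equation}\label{sub}
\bM_\bt\;\elaw\;\bM_\al\times\bM_{\bt/\al}^{\al},\qquad 0\le\bt<\al<1.
\end{equation}

We look for an analogue of \eqref{sub} for the variables of Theorem A, which we
denote by
\[
\bY_0=\bL,\qquad
\bY_\al=(1-\al)\al^{\frac{\al}{1-\al}}\bZ_\al^{\frac{-\al}{1-\al}}
\quad(0<\al<1),\qquad \bY_1=\bS.
\]
It will be expressed through the function
\[
h(u)\;=\;u-\frac{1}{e^{1/u}-1}\quad(u>0),\qquad h(0)=0.
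\]

\begin{lemma}\label{conc}
The function $h$ is increasing and concave on $[0,\infty)$, and
$0\le h(u)\le\min(u,1/2)$. Moreover, for $t\ge0$ and $\re s\ge0$,
\begin{equation}\label{gam}
\Ga(1+ts)\;=\;\Big(\frac{ts}{e}\Big)^{ts}
\exp\Big(\int_0^\infty(1-e^{-sx})\,h(t/x)\,\frac{dx}{x}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The function $h$ is continuous at zero, and
\[
h'(u)\;=\;1-\Big(\frac{v}{\sinh v}\Big)^2\qquad\mbox{with } v=\frac1{2u}.
\]
Since $\sinh(v)/v$ exceeds $1$ and increases with $v$, the derivative $h'$ is
decreasing with values in $(0,1)$. As $h(u)\to1/2$ at infinity, the first
assertion follows.

Integrating \eqref{Binet} from $0$ to $z$ gives
\[
\log\Ga(1+z)\;=\;z\log z-z+\int_0^\infty(1-e^{-zx})\,h(1/x)\,\frac{dx}{x}.
\]
Taking $z=ts$ and replacing $x$ by $x/t$, we get \eqref{gam} for $s,t>0$. For
$\re s\ge0$ the integrand in \eqref{gam} is bounded in modulus by
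$\min(|s|/2,\,2t/x^2)$. Both sides are thus continuous on this half-plane and
holomorphic inside, so they agree on all of it. The case $t=0$ is trivial.
\end{proof}

\begin{theorem}\label{fact}
If $0\le\bt<\al\le1$, there is a finite random variable $\bT_{\bt,\al}\ge0$ such
that
\begin{equation}\label{main}
\bY_\al\;\elaw\;\bY_\bt\times e^{-\bT_{\bt,\al}}.
\end{equation}
\end{theorem}

\begin{proof}
For $\al\in[0,1)$ put $t=\al/(1-\al)$, so that
$\bY_\al=t^t(1+t)^{-(1+t)}\,\bM_\al^{1+t}$. By \eqref{mom},
\begin{equation}\label{momY}
\EE[\bY_\al^s]\;=\;\Big(\frac{t^t}{(1+t)^{1+t}}\Big)^{s}\,
\frac{\Ga(1+(1+t)s)}{\Ga(1+ts)},\qquad\re s\ge0.
\end{equation}
When \eqref{gam} is applied to the two Gamma functions, the first factor cancels
and leaves
\begin{equation}\label{LK}
\EE[\bY_\al^s]\;=\;\Big(\frac se\Big)^{s}
\exp\Big(\int_0^\infty(1-e^{-sx})\,k_\al(x)\,\frac{dx}{x}\Big),
\end{equation}
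where
\[
k_\al(x)\;=\;h\Big(\frac{t+1}{x}\Big)-h\Big(\frac tx\Big).
\]
By \eqref{defS}, formula \eqref{LK} also holds for $\al=1$ and
$s\in\ii\mathbb{R}$, with $k_1=0$.

Now $k_\al(x)$ is the increment of the increasing concave function $h$ over an
interval of length $1/x$, which moves to the right as $\al$ grows. Therefore
\[
0\;\le\;k_\al(x)\;\le\;k_\bt(x)\;\le\;h(1/x)\;\le\;\min(1/x,1/2),
\qquad 0\le\bt<\al\le1.
\]
Hence $\nu(dx)=(k_\bt(x)-k_\al(x))\,dx/x$ is a non-negative measure integrating
$\min(1,x)$. Let $\bT_{\bt,\al}$ be the corresponding variable in \eqref{Camp}.
Multiplying \eqref{Camp} by formula \eqref{LK} for $\bY_\bt$, we find that
$\EE[(\bY_\bt\times e^{-\bT_{\bt,\al}})^s]$ equals the right-hand side of
\eqref{LK} whenever $\re s\ge0$. Taking $s\in\ii\mathbb{R}$ proves \eqref{main}.
\end{proof}

For $\al=1$, the last step also shows that \eqref{defS} extends to the classical
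formula
\begin{equation}\label{momS}
\EE[\bS^s]\;=\;(s/e)^s,\qquad s>0.
\end{equation}

\begin{remark}
(a) The case $\bt=0$, $\al<1$ of Theorem \ref{fact} is the result of \cite{SPS}
mentioned in the introduction. Reading a L\'evy measure off a quotient of Gamma
functions is a standard method. A general criterion, which leaves the sign of the
L\'evy density to be checked, is given in \cite{KP}, and convexity or majorization
has been used for such checks in other settings, see e.g.\ \cite{BCK,Q}. The
concavity of $h$ is itself well known, being equivalent to the monotonicity of
Einstein's heat capacity function.

\smallskip
(b) By \eqref{momY}, \eqref{momS} and Stirling's formula,
$(e/s)^s\,\EE[\bY_\al^s]\to\al^{-1/2}$ as $s\to\infty$. Hence
$\PP[\bT_{\bt,\al}=0]=\sqrt{\bt/\al}$, and \eqref{main} gives the two-sided bound
\[
\sqrt{\bt/\al}\;\PP[\bY_\bt\ge x]\;\le\;\PP[\bY_\al\ge x]\;\le\;
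\PP[\bY_\bt\ge x],\qquad x\ge0.
\]
\end{remark}

\section{Proof of Theorems A and B}

We use the usual passage from a factorization to the convex order: if $X$ and $V$
are positive and integrable, then
\begin{equation}\label{Jen}
Y\;\elaw\;X\times V\quad\Longrightarrow\quad
\frac{X}{\EE[X]}\;\cx\;\frac{Y}{\EE[Y]}.
\end{equation}
Indeed, Jensen's inequality gives $\varphi(x)\le\EE[\varphi(xV/\EE[V])]$ for
$\varphi$ convex and $x>0$, and one integrates in $x$ against the law of
$X/\EE[X]$.

\subsection{Proof of Theorem A}
Let $0\le\bt<\al\le1$. Since $0<e^{-\bT_{\bt,\al}}\le1$, Theorem \ref{fact} and
\eqref{Jen} give
\[
\bY_\al\;\st\;\bY_\bt\qquad\mbox{and}\qquad
\frac{\bY_\bt}{\EE[\bY_\bt]}\;\cx\;\frac{\bY_\al}{\EE[\bY_\al]}.
\]
By \eqref{momY} and \eqref{momS} we have $\EE[\bY_0]=1$, $\EE[\bY_1]=1/e$, and
$\EE[\bY_\al]=\al^{\al/(1-\al)}$ for $0<\al<1$. So the second relation is
\eqref{Acx}.

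The first relation is \eqref{Ast} up to optimality, which we check as in
\cite{TS}. If $c\bY_\al\st\bY_\bt$ with $c>0$, then
$c\bS\st c\bY_\al\st\bY_\bt\st\bL$. By \eqref{momS} this implies $(cn/e)^n\le n!$
for all $n\ge1$, and Stirling's formula forces $c\le1$. \qed

\subsection{Proof of Theorem B}
By \eqref{mom} we have $\EE[\bM_\al]=1/\Ga(1+\al)$. Applying \eqref{Jen} to
\eqref{sub} thus gives \eqref{Bcx}, for all $0\le\bt<\al<1$. \qed

\section{Proof of Theorem C}

The convex ordering in \eqref{C} is the case $\bt=0$ of what has just been proved.
The stochastic ordering is the case $\bt=0$ of the next result.

\begin{theorem}\label{full}
If $0\le\bt<\al<1$, then
\[
\frac{\bM_\al}{\Ga(1-\al)}\;\ost\;\frac{\bM_\bt}{\Ga(1-\bt)}.
\]
\end{theorem}

\begin{proof}
Let $\tau_1<\tau_2<\cdots$ be the points of a Poisson process of rate one on
$(0,\infty)$, and consider the sequence $\xi=(1/\tau_n)_{n\ge1}$. For $0<\al<1$,
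the points $\tau_n^{-1/\al}$ form a Poisson process with intensity
$\al x^{-1-\al}dx$, and an integration by parts gives
\[
\int_0^\infty(1-e^{-sx})\,\al x^{-1-\al}\,dx\;=\;\Ga(1-\al)\,s^\al,\qquad s>0.
\]
By \eqref{Camp} we obtain the LePage series
$\sum_n\tau_n^{-1/\al}\elaw\Ga(1-\al)^{1/\al}\,\bZ_\al$. In terms of $\ell^p$
norms, it reads
\[
\bN_\al\;:=\;\frac1{\|\xi\|_{1/\al}}\;\elaw\;\frac{\bM_\al}{\Ga(1-\al)}.
\]
This remains true for $\al=0$, with $\bN_0=1/\|\xi\|_\infty=\tau_1\elaw\bL$. Since
$\|\xi\|_p$ is non-increasing in $p$, we have $\bN_\al\le\bN_\bt\le\bN_0$ almost
surely, whence the stochastic ordering.

Suppose now that $c\bN_\al\st\bN_\bt$ with $c>0$. Then $c\bN_\al\st\bL$, so that
$\EE[(c\bN_\al)^{-s}]\ge\Ga(1-s)$ for $0<s<1$. By \eqref{mom}, this means
\[
c^s\;\le\;\frac{\Ga(1-\al)^s}{\Ga(1-\al s)},
\]
and letting $s\to1$ gives $c\le1$.
\end{proof}

\begin{remark}
For the series representation we refer to \cite{LWZ}. That one Poisson process
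produces stable laws by summation and Fr\'echet laws by taking maxima is a
familiar idea, see e.g.\ \cite{DMZ}. For $\bt=0$, the above ordering only says that
a sum of positive terms exceeds its largest term.
\end{remark}

\section{An application of the main results}

Expanding the exponential and using \eqref{mom}, one sees that the Mittag-Leffler
function $E_\al(z)=\sum_{n\ge0}z^n/\Ga(1+\al n)$ satisfies
$E_\al(-x)=\EE[e^{-x\bM_\al}]$. For $x\ge0$ the function $y\mapsto e^{-xy}$ is
convex and non-increasing. Theorems B, C and \ref{full} therefore give, for all
$0<\bt<\al<1$ and $x\ge0$,
\[
E_\al(-\Ga(1+\al)x)\;\le\;E_\bt(-\Ga(1+\bt)x)\;\le\;\frac1{1+x}
\]
and
\[
\frac1{1+x}\;\le\;E_\bt\Big(\frac{-x}{\Ga(1-\bt)}\Big)
\;\le\;E_\al\Big(\frac{-x}{\Ga(1-\al)}\Big).
\]
The comparisons with $1/(1+x)$ were conjectured by Mainardi \cite{M} and proved in
\cite{TS}. Those between $E_\al$ and $E_\bt$ are obtained in Section 6.2 of
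\cite{TS} for restricted indices, and conjectured there in general.

\end{document}
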